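# The phase transition in high-dimensional cointegration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Gaussian vector autoregression of fixed order whose dimension is proportional to the sample size and whose error-correction coefficients have bounded rank. We find the exact threshold at which a cointegrating relation produces an outlier among Johansen's canonical correlations, the location of that outlier, and the limiting error of Johansen's estimator of the relation. Away from the threshold, the remaining largest correlations converge to the Airy₁ process. This proves a conjecture of Bykhovskaya and Gorin, extends their null theory to every finite cointegration rank, and gives the limit law of Johansen's original maximum-eigenvalue statistic.

## 1. Introduction

### 1.1 The model

Fix $k\ge1$. Let $X_t\in\mathbb R^N$ satisfy

$$\Delta X_t=\mu+\Pi X_{t-1}+\sum_{i=1}^{k-1}\Gamma_i\Delta X_{t-i}+\varepsilon_t,\qquad t=1,\dots,T,\tag{1}$$

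with deterministic initial values and i.i.d. nondegenerate errors $\varepsilon_t\sim\mathcal N(0,\Lambda)$. We observe $X_0,\dots,X_T$. All parameters except $k$ may depend on $N$. The statistics below are invariant under invertible linear maps of $X_t$, so we normalize $\Lambda=I$. Put

$$\Phi(z)=(1-z)\Big(I-\sum_i\Gamma_iz^i\Big)-\Pi z,\qquad \Psi(z)=(1-z)\Phi(z)^{-1}=\sum_{j\ge0}\Psi_jz^j .$$

We assume the following for some constant $C_0$.

- **(A1)** $k+1+1/C_0\le T/N\le C_0$.
- **(A2)** The ranks and norms of $\Pi$ and the $\Gamma_i$ are at most $C_0$. The function $\Psi$ is analytic, with norm at most $C_0$, on $|z|<1+1/C_0$.
- **(A3)** With $\nu=\mu+\Pi X_0$, the vectors $\Pi\nu$, $\Gamma_i\nu$ and $\Gamma_i\Delta X_{-j}$ $(0\le j\le k-2)$ have norm $o(\sqrt N)$.

The condition on $\Psi$ is a uniform version of the usual I(1) condition.

Let $\eta_t=\sum_j\Psi_j\varepsilon_{t-j}$ be the centered stationary version of $\Delta X_t$, and let $\Sigma=\operatorname{Var}(\eta_0\mid\eta_{-1},\dots,\eta_{1-k})$. Denote the eigenvalues of $I-\Sigma^{-1}$ by $r_1\ge r_2\ge\cdots$. They are the population squared canonical correlations between $\Delta X_t$ and $\Pi X_{t-1}$, given the lagged differences. At most $\operatorname{rank}\Pi$ of them are nonzero.

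The sample versions $\lambda_1\ge\dots\ge\lambda_N$ come from either of two procedures.

- **(J)** Johansen [8]. Regress $\Delta X_t$ and $X_{t-1}$ on $1,\Delta X_{t-1},\dots,\Delta X_{t-k+1}$ over $t=k,\dots,T$. Take the squared sample canonical correlations of the two sets of residuals.
- **(BG)** Bykhovskaya and Gorin [4, 5]. Do the same over $t=1,\dots,T$, reading the indices of lagged differences modulo $T$ and replacing $X_{t-1}$ by $X_{t-1}-\frac{t-1}{T}(X_T-X_0)$.

### 1.2 Previous results

Onatski and Wang proved that the empirical distribution of the $\lambda_i$ converges to a Wachter law [9]. For a pure random walk, they also proved that the extreme $\lambda_i$ converge to its edges [10]. Bykhovskaya and Gorin extended the Wachter limit to all $k$ [5]. They proved an Airy₁ limit for (BG) when $\Pi=\Gamma_1=\dots=\Gamma_{k-1}=0$, for $k=1$ in [4] and for all $k$ in [5].

To my knowledge, three questions remained open.

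1. What happens when $\Pi$ has fixed positive rank? This is posed, for eigenvalues and eigenvectors, in [4, §3.2.2]. One can bound $\lambda_1$ from below by the correlation of a single pair of vectors, but this gives neither the threshold nor the limit.
2. Does the Airy₁ limit persist when $\Pi=0$ and the $\Gamma_i$ are stable and of bounded rank, with bounded parameters? This is [5, Conjecture 26].
3. What is the limit law of the largest eigenvalues in Johansen's original procedure?

### 1.3 New results

Put $c=N/(T-(k-1)N)\in(0,\tfrac12)$ and

$$\lambda_\pm=\frac{c\,(\sqrt2\pm\sqrt{1-c})^2}{(1+c)^2},\qquad \sigma=\Big(\frac{2c\lambda_+(1-\lambda_+)}{1+c}\Big)^{2/3}(\lambda_+-\lambda_-)^{-1/3},$$

$$r_c=\frac{c}{1+c}\Big(1+\sqrt{\frac2{1-c}}\Big),\qquad \gamma(r)=\frac{r\,(c+(1-c)r)}{(1+c)r-c}.$$

The function $\gamma$ increases from $\lambda_+$ to $1$ on $[r_c,1]$. Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy₁ point process.

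**Theorem 1.** *Assume (A1)–(A3). The following hold for both (J) and (BG).*

*(i) For each fixed $j$, $\ \lambda_j-\gamma(\max\{r_j,r_c\})\to0$ in probability.*

*(ii) Fix $\ell\ge0$ and $\epsilon>0$. Suppose that $r_j\ge r_c+\epsilon$ for $j\le\ell$ and $r_j\le r_c-\epsilon$ for $j>\ell$. Then, in finite-dimensional distributions,*

$$\big(N^{2/3}(\lambda_{\ell+i}-\lambda_+)/\sigma\big)_{i\ge1}\Longrightarrow(\mathfrak a_i)_{i\ge1}.$$

The $j$th population cointegrating vector is $\beta_j=\Pi^{\mathsf T}\alpha_j$, where $\alpha_j$ is the eigenvector of $I-\Sigma^{-1}$ for $r_j$. Johansen's estimator $\hat\beta_j$ is the $j$th sample canonical vector for the levels.

**Theorem 2.** *Assume (A1)–(A3). Suppose that $r_j\ge r_c+\epsilon$ and $|r_j-r_i|\ge\epsilon$ for all $i\ne j$. In (J), the squared sample correlation between the residuals of $\hat\beta_j^{\mathsf T}X_{t-1}$ and of $\beta_j^{\mathsf T}X_{t-1}$ equals*

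$$1-\frac{c\,(1-r_j)\,(c+(1-c)r_j)}{r_j\,((1-c)r_j-c)}+o_P(1).$$

If $\Pi=0$, all $r_j$ vanish, so Theorem 1(ii) with $\ell=0$ answers questions 2 and 3. In that case the bound on $\Psi$ in (A2) follows from Cramer's rule whenever the roots of $\det(I-\sum\Gamma_iz^i)$ stay outside a fixed disc of radius greater than one.

Theorem 1 also determines the power of the maximum-eigenvalue test with Airy₁ critical values. The power tends to the size of the test if $r_1\le r_c-\epsilon$, and to one if $r_1\ge r_c+\epsilon$. For example, let $k=1$ and $T=5N$, with one stationary AR(1) coordinate of coefficient $\phi$ among independent random walks. Then $r_1=(1-\phi)/2$, and the threshold is $\phi\approx0.14$.

Non-Gaussian errors, fluctuations of the outliers, and fluctuations at the threshold are not treated here.

### 1.4 Method

We use the idea of Bao, Hu, Pan and Zhou [1], which builds on [2]. One writes a canonical correlation problem as a finite-rank perturbation of an independent null problem, and reads off the outliers from a matrix of fixed size. See [6] for a related geometric reduction, [11] for the linearization, and [3] for eigenvalue sticking.

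In [1] the observations are independent. Here the two data sets are a random walk and its own increments, so the limiting resolvent depends on frequency. We compute it in Section 3, and use cyclic symmetry to carry it to the spectral edge without a local law. In Section 4, the Markov property shows that the signature of the limiting matrix depends only on the $r_j$.

Throughout, "w.h.p." means with probability tending to one, and $\operatorname{ind}$ is the number of negative eigenvalues of a quadratic form.

## 2. Reduction to a form of fixed size

### 2.1 Separating the random walks

It suffices to prove the theorems along a further subsequence of any subsequence. After an orthogonal change of coordinates, $\Pi$ and the $\Gamma_i$ are supported in the upper left $m\times m$ block, with $m$ fixed. We may assume that $N/T\to c_0$, that these blocks converge, and that the block of $\Psi$ converges uniformly on a disc of radius greater than one.

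Since $\Psi(0)=I$, the components of the limiting $\eta_0,\dots,\eta_{1-k}$ are linearly independent. Hence the $r_j$ converge to those of the limiting model. From now on $c$, $r_j$ and related quantities denote their limits, except in the edge centering and scaling. Put $\theta=1-(k-1)c_0$, so that $c=c_0/\theta$, and put $\rho_+=\sqrt{\lambda_+}$.

Let $H\subset\mathbb R^T$ be the space of vectors with mean zero. On $H$ define

$$(Lf)_t=f_{t-1}\ \ (\text{indices mod }T),\qquad \nabla=L^{-1}-1,\qquad A=\nabla^{-1}.$$

Let $\delta_j\in H$ be the centered indicator of time $j$, so that $\delta_j=L^j\delta_0$. Let $d_a\in H$ be the centered version of $T^{-1/2}(\Delta X^{(a)}_t)_{t=1}^T$, and let $S=X_T-X_0$.

The last $N-m$ coordinates are independent Gaussian random walks with drift. Their centered increments are independent of their sums $S_a$. Rotating these coordinates by a matrix depending only on those sums, we may assume that $S_a=0$ for $a\ge m+2$. This does not change the law of the $d_a$. Set

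$$n=N-m-1,\qquad Z=(d_{m+2},\dots,d_N),\qquad B_0=[Z,LZ,\dots,L^{k-1}Z],\qquad U_0=\operatorname{range}B_0 .$$

The columns of $Z$ are i.i.d. Gaussian vectors in $H$ with covariance $T^{-1}I$. They are independent of $d_{m+1}$ and of the first $m$ coordinates of the process.

### 2.2 The counting formula

In each procedure, the cosines of the principal angles between two spaces $U$ and $AU'$ consist of the $\sqrt{\lambda_i}$ together with $\dim W$ ones. Here $W$ is the space of centered regressors. For (BG), the centered detrended levels are multiples of $Ad_a$, so

$$W=\operatorname{span}\{L^jd_a:1\le j<k,\ a\le N\},\qquad U=U'=W+\operatorname{span}\{d_a\}.$$

For (J), dropping the times $1,\dots,k-1$ amounts to adding dummy regressors. Also, $\nabla$ maps the centered level vector of coordinate $a$ to $\sqrt T d_a-S_a\delta_0$. Thus

$$W=\operatorname{span}\{L^jd_a,\ \delta_j:1\le j<k,\ a\le N\},$$

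$$U=W+\operatorname{span}\{d_a\},\qquad U'=\nabla W+\operatorname{span}\{d_a-T^{-1/2}S_a\delta_0\}.$$

In both cases $U$ and $U'$ contain $U_0$.

On $H\oplus H$ consider the form $\rho\|u\|^2+\rho\|Au'\|^2-2\langle u,Au'\rangle$, with matrix $q=q(\rho)$. Writing $\lambda=\rho^2$, we have

$$q^{-1}=\frac{R_0(L)}{\lambda-1},\qquad R_0(\zeta)=\begin{pmatrix}\rho&\zeta-1\\ \zeta^{-1}-1&\rho(2-\zeta-\zeta^{-1})\end{pmatrix}.\tag{2}$$

For $0<\rho<1$, the index of $q$ on $U\oplus U'$ is the number of cosines exceeding $\rho$, as one sees in bases of principal vectors. Define

$$B=B_0\oplus B_0,\qquad K=B^{\mathsf T}qB,\qquad Q=q-qBK^{-1}B^{\mathsf T}q .$$

Let $\lambda_i^0=(\rho_i^0)^2$, $1\le i\le n$, be the (BG) eigenvalues of $Z$ alone. When $K$ is invertible, additivity of the index under Schur complements gives

$$\dim W+\#\{\lambda_i>\rho^2\}=(k-1)n+\#\{\lambda_i^0>\rho^2\}+\operatorname{ind}\big(Q(\rho)|_{U\oplus U'}\big).\tag{3}$$

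Since $Q$ vanishes on $U_0\oplus U_0$, the last form has bounded rank.

### 2.3 Known facts about the null model

By [5, Theorem 8], the $\lambda_i^0$ can be coupled with a Jacobi ensemble so that, for each $\epsilon>0$, all differences are w.h.p. at most $n^{-1+\epsilon}$. That ensemble is the law of the squared canonical correlations of independent Gaussian samples of dimensions $2n-1$ and $n$ and sample size $T-(k-2)n-2$.

By [11, Theorem 2.5], its largest eigenvalues have the Airy₁ limit. Moreover, w.h.p. its $i$th eigenvalue is within $n^{-2/3+\epsilon}i^{-1/3}$ of the corresponding Wachter quantile for all $i\le n/2$. Consequently:

- **(N1)** $\big(N^{2/3}(\lambda^0_i-\lambda_+)/\sigma\big)_i\Rightarrow(\mathfrak a_i)_i$.
- **(N2)** W.h.p., $\lambda_+-\lambda_i^0\ge(i/N)^{2/3}/C$ for all $i\ge N^{1/10}$.

### 2.4 The perturbing vectors

Put $m'=m+1$ for (BG) and $m'=m+2$ for (J). Enlarge the limiting $m$-dimensional model to dimension $m'$ by padding $\Pi$ and the $\Gamma_i$ with zeros. Let $\mathcal H$ be the real Hilbert space with orthonormal basis $\{\varepsilon_t^{(a)}:t\in\mathbb Z,\ a\le m'\}$, and let $L\varepsilon_t=\varepsilon_{t-1}$. Define

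$$\xi_t=\eta_t-\sum_i\Gamma_i\eta_{t-i}-\varepsilon_t .$$

The identity $\Phi\Psi=(1-z)I$ gives, both for finite $N$ and in the limit,

$$\xi_{t+1}-\xi_t=\Pi\eta_t,\qquad \Pi\Psi(1)=0.\tag{4}$$

For a random vector $f\in H$ put

$$\|f\|_*^2=\max_{\zeta^T=1}\mathbb E\Big|\sum_tf_t\zeta^t\Big|^2 .$$

By Parseval's identity, $\mathbb E\|f\|^2\le\|f\|_*^2$. For $a\le m$, let $z_a$ be the centered version of $T^{-1/2}(\varepsilon^{(a)}_t)_{t=1}^T$. Let $z_{m+1}=d_{m+1}$ and $z_{m+2}=\delta_0$. Then $\|z_a\|_*=1$.

Suppose that $f=\sum f_{a,j}L^j\varepsilon_0^{(a)}\in\mathcal H$ has absolutely summable coefficients. A *sample of $f$* is a sequence of random vectors $f_T\in H$, independent of $Z$, such that

$$\Big\|f_T-\sum f_{a,j}L^jz_a\Big\|_*\to0 .$$

Samples used together will always be jointly independent of $Z$.

**Lemma 3.** *For $a\le m+1$, $d_a$ is a sample of $\eta_0^{(a)}$. The centered components of $T^{-1/2}(\Pi X_{t-1})_{t=1}^T$ are samples of the components of $\xi_0$. Finally, $\Pi S=o_P(\sqrt T)$.*

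*Proof.* Work first with the parameters at finite $N$. Solving (1) gives

$$\Delta X_t=\sum_{j<t}\Psi_j(\varepsilon_{t-j}+\nu+\chi_{t-j}),\qquad \chi_t=\sum_{i\ge t}\Gamma_i\Delta X_{t-i}.$$

We have $\Psi(z)\nu-\nu=\Psi(z)\big(\sum_i\Gamma_i\nu z^i+\Pi\nu\, z/(1-z)\big)$. Cauchy's estimate and (A3) therefore give $\|\Psi_j\nu\|\le o(\sqrt N)e^{-j/C}$ for $j\ge1$. Hence

$$\Delta X_t=\Psi(1)\nu+\eta_t+e_t,\qquad (\mathbb E\|e_t\|^2)^{1/2}\le o(\sqrt N)\,e^{-t/C}.$$

By (4), $\Pi X_{t-1}$ equals $\xi_t-\sum_{j\ge t}\Pi e_j$ plus a term that does not depend on $t$. This proves the last claim. It also shows that, after division by $\sqrt T$, all transient terms tend to zero in $\|\cdot\|_*$.

A normalized white noise lagged by $j$ differs from its cyclic shift by at most $2\min(1,\sqrt{j/T})$ in $\|\cdot\|_*$. The coefficients of $\eta_t$ and $\xi_t$ converge in $\ell^1$, so the first two claims follow. ∎

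## 3. The limit of $Q$

### 3.1 A priori bounds

**Lemma 4.** *With probability at least $1-Ce^{-T/C}$,*

$$\|Z\|\le C,\qquad s_{\min}(B_0)\ge1/C,\qquad \|(L-1)v\|\ge\|v\|/C\quad\text{for all }v\in H\ominus U_0 .$$

*The same holds after deleting a column of $Z$. The second bound also holds after projecting out one conjugate pair of Fourier modes.*

*Proof.* The first bound is standard.

For the third, let $H_1$ be the span of the lowest nonzero frequencies, with dimension between $n/4$ and $n/2$. Gaussian singular value bounds give $\|Z^{\mathsf T}v_1\|\ge\|v_1\|/C$ on $H_1$. Write $v=v_1+v_2$ with $v_1\in H_1$ and $v_2\perp H_1$. If $Z^{\mathsf T}v=0$, then $\|v_1\|\le C\|v_2\|$. Also $\|(L-1)v\|\ge\|v_2\|/C$.

For the second, fix a unit vector $w=(w_0,\dots,w_{k-1})\in\mathbb R^{kn}$. The Gaussian vector $B_0w$ has covariance eigenvalues $T^{-1}\|\sum_j\zeta^jw_j\|^2$, where $\zeta^T=1$ and $\zeta\ne1$. By the Fejér–Riesz theorem, $\|\sum_j\zeta^jw_j\|^2=|\pi(\zeta)|^2$ for a polynomial $\pi$ of degree less than $k$, and $\max_{|\zeta|=1}|\pi|\ge1$. If $\pi$ has roots $\zeta_i$, it follows that

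$$|\pi(\zeta)|\ge\prod_i\frac{|\zeta-\zeta_i|}{1+|\zeta_i|}.$$

So, by (A1), there is $\epsilon_0>0$ such that at least $kn+\epsilon_0T$ covariance eigenvalues exceed $1/(CT)$. This is uniform in $w$ and survives the removal of two modes. Hence, for small $\epsilon$,

$$\mathbb P(\|B_0w\|\le2\epsilon)\le(C\epsilon)^{kn+\epsilon_0T}.$$

Take a union bound over an $\epsilon/C$-net with at most $(3C/\epsilon)^{kn}$ points, and choose $\epsilon$ small. ∎

Call the event defined by the three displayed bounds $\mathcal G$. It is invariant under $Z\mapsto LZ$.

Let $Y_1$ be an orthonormal basis of $H\ominus U_0$. Let $Y_2$ be a basis of the same space for which $\nabla^{\mathsf T}Y_2$ is orthonormal. Then $\nabla^{\mathsf T}Y_2$ spans $H\ominus AU_0$, and $Y=Y_1\oplus Y_2$ has bounded norm on $\mathcal G$.

We have $Q=Y(Y^{\mathsf T}q^{-1}Y)^{-1}Y^{\mathsf T}$, because both sides annihilate $B$ and send $q^{-1}Y$ to $Y$. By (2),

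$$Q(\rho)=(\rho^2-1)\,Y(\rho+J)^{-1}Y^{\mathsf T},\qquad J=\begin{pmatrix}0&Y_1^{\mathsf T}\nabla^{\mathsf T}Y_2\\ Y_2^{\mathsf T}\nabla Y_1&0\end{pmatrix}.\tag{5}$$

Two spaces of equal dimension have the same nonzero principal angles as their orthogonal complements. Thus the eigenvalues of $J$ are the $\pm\rho_i^0$ and copies of $\pm1$. In particular, on $\mathcal G$ the function $Q$ is analytic off $[-\rho_1^0,\rho_1^0]$, with local bounds uniform in $N$.

### 3.2 The limiting symbol

We parametrize $\lambda=\rho^2$ by $\lambda=\gamma(x)$. With $D=(1+c)x-c$,

$$(1+c)^2\gamma(x)=(1-c)D+c(3-c)+2c^2/D .$$

This is a Joukowski map. It has an analytic inverse $x(\lambda)$ off $[\lambda_-,\lambda_+]$ with $x(\infty)=\infty$. That inverse extends continuously to $\lambda_+$ and maps $[\lambda_+,\infty)$ increasingly onto $[r_c,\infty)$. Define

$$\tau=\frac{2cx}{D},\qquad s=1-\tau,\qquad \kappa=\frac{x-1}{1-c},\qquad h=\frac{x-c}{(1-c)x},\qquad b=h\tau .$$

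Since $c<\frac12$, we have $c/(1-c)<r_c<1$. Hence $0<s<1$ and $h>0$ for $x\ge r_c$. Also $s\to(1-c)/(1+c)$ as $\rho\to\infty$. Substitution gives

$$\lambda=\tau+sx,\quad 1+\kappa=xh,\quad h-1=\frac{c\kappa}x,\quad h(\tau+2sx)=x(1+s),\quad \frac b{1+s}=\frac c{1-c}.\tag{6}$$

These imply

$$\lambda h=b+(1+\kappa)s,\qquad 2\lambda hb-b^2=(1+\kappa)(1-s^2).\tag{7}$$

Set

$$R(\zeta)=\begin{pmatrix}\rho h&\zeta-s-b\\ \zeta^{-1}-s-b&\rho(2s+2b-\zeta-\zeta^{-1})\end{pmatrix}.$$

By (7), $\det R=\kappa(1-s\zeta)(1-s/\zeta)$. Define

$$\mathcal Q_\rho(\zeta)=\theta(\lambda-1)R(\zeta)^{-1}=\frac{\theta(1-c)s\,\operatorname{adj}R(\zeta)}{(1-s\zeta)(1-s/\zeta)}.\tag{8}$$

As $\rho\to\infty$, $\mathcal Q_\rho/\rho$ converges uniformly on the unit circle to a positive definite diagonal matrix function. Its first entry is $\theta(1-c)=1-kc_0$, because $2s+2b-(s+1/s)\to0$.

**Proposition 5.** *Let $f_T,f'_T\in H\oplus H$ be componentwise samples of $f,f'\in\mathcal H\oplus\mathcal H$.*

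*(a) In probability, $f_T^{\mathsf T}Q(\rho)f_T'\to\langle f,\mathcal Q_\rho(L)f'\rangle$, uniformly in a complex neighborhood of each real $\rho>\rho_+$.*

*(b) Fix $a\in\mathbb R$ and let $\rho_N^2=\lambda_++\sigma aN^{-2/3}$. Then $f_T^{\mathsf T}Q(\rho_N)f'_T\to\langle f,\mathcal Q_{\rho_+}(L)f'\rangle$ in probability.*

*Proof.* In Steps 1–4, $\rho$ is a fixed large positive multiple of $\mathrm i$. Integrals are over the unit circle with its uniform probability measure. Put $\psi(\zeta)=(I_2,\zeta I_2,\dots,\zeta^{k-1}I_2)$.

**Step 1: a self-consistent equation.** Since $A^{\mathsf T}A\ge\frac14$, we have $\operatorname{Im}q\ge\frac14\operatorname{Im}\rho$. By Lemma 4, $\|K^{-1}\|\le C$ and $\operatorname{Im}K^{-1}\le0$. The same holds with one column of $Z$, or one pair of Fourier modes, removed.

Let $G_T$ be the average of the $n$ diagonal $2k\times2k$ blocks of $K^{-1}$, one for each column of $Z$. Let $Q_\zeta$ be the diagonal $2\times2$ block of $Q$ at the Fourier mode on which $L=\zeta$. The errors below are w.h.p. uniform, by the Hanson–Wright inequality and a union bound.

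Let $B_a$ consist of the $2k$ columns of $B$ generated by $d_a$, and let $Q^{(a)}$ be $Q$ computed without $d_a$. The corresponding block of $K^{-1}$ is $(B_a^{\mathsf T}Q^{(a)}B_a)^{-1}$. The matrix $Q^{(a)}$ is independent of $d_a$, and $Q-Q^{(a)}$ has bounded rank and norm. Hence $B_a^{\mathsf T}Q^{(a)}B_a=T^{-1}\sum_\zeta\psi^*Q_\zeta\psi+o(1)$, and

$$G_T\cdot\frac1T\sum_\zeta\psi^*Q_\zeta\psi=I+o(1).\tag{9}$$

Next let $\mathcal I=\{\zeta,\bar\zeta\}$ with $\zeta\ne\pm1$. Let $B_{\mathcal I}$ consist of the four rows of $B$ at these modes, and let $K^{(\mathcal I)}=K-B_{\mathcal I}^*q_{\mathcal I}B_{\mathcal I}$. By Woodbury's identity, the corresponding block of $Q$ is

$$\big(q_{\mathcal I}^{-1}+B_{\mathcal I}(K^{(\mathcal I)})^{-1}B_{\mathcal I}^*\big)^{-1}.$$

The rows at $\zeta$ are $\psi(\zeta)\otimes\hat Z_\zeta$. Here $\hat Z_\zeta$ has i.i.d. circular complex Gaussian entries of variance $1/T$ and is independent of $K^{(\mathcal I)}$. The cross terms between $\zeta$ and $\bar\zeta$ have mean zero, and $K^{-1}-(K^{(\mathcal I)})^{-1}$ has bounded rank and norm. Therefore

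$$\big(q(\zeta)^{-1}+c_0\psi G_T\psi^*\big)Q_\zeta=I+o(1).\tag{10}$$

Take any sequence of realizations on which these estimates hold. The $Q_\zeta$ are bounded, and $q(\zeta)^{-1}$ is continuous on the whole circle. By (9) and (10), every limit point $G$ of $G_T$ satisfies

$$G^{-1}=\int\psi^*\widetilde Q\,\psi,\qquad \widetilde Q=(q^{-1}+c_0\psi G\psi^*)^{-1},\qquad \operatorname{Im}G\le0,\tag{11}$$

with $\widetilde Q$ continuous on the circle.

**Step 2: uniqueness** (compare [7]). Let $G_1,G_2$ solve (11). Put $E_i=-\operatorname{Im}G_i$ and $V_i=\psi^*\widetilde Q_i\psi$. Taking imaginary parts gives

$$E_1=c_0\int G_1V_1E_1(G_1V_1)^*+G_1\Big(\int\psi^*\widetilde Q_1(-\operatorname{Im}q^{-1})\widetilde Q_1^*\psi\Big)G_1^* .$$

The last term is positive definite. Thus $E_1>0$, and the first term is at most $\vartheta E_1$ for some $\vartheta<1$. Likewise $E_2>0$ and $c_0\int(V_2G_2)^*E_2V_2G_2\le\vartheta E_2$. Subtracting the two equations gives

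$$G_1-G_2=c_0\int G_1V_1(G_1-G_2)V_2G_2 .$$

By Cauchy–Schwarz, the norm of $E_1^{-1/2}(G_1-G_2)E_2^{-1/2}$ is at most $\vartheta$ times itself. Hence $G_1=G_2$.

**Step 3: the solution is (8).** First take $\rho$ real and large. Then $\mathcal Q^{-1}$ is a positive definite trigonometric polynomial of degree one, and we can use the Bernstein–Szegő argument.

By the matrix Fejér–Riesz theorem, $\mathcal Q^{-1}=OO^*$, where $O=O_0+O_1\zeta^{-1}$ is invertible on $1\le|\zeta|\le\infty$. The columns of $I,\zeta O,\dots,\zeta^{k-1}O$ form a basis of the $\mathbb C^2$-valued polynomials of degree less than $k$. These blocks are orthogonal for the weight $\mathcal Q$, since

$$\int(\zeta^jO)^*\mathcal Q\,\zeta^i=\int\zeta^{i-j}O^{-1}=0\qquad(i<j).$$

Every block but the first has Gram matrix $I$. Hence

$$\psi\Big(\int\psi^*\mathcal Q\psi\Big)^{-1}\psi^*=\Big(\int\mathcal Q\Big)^{-1}+(k-1)\mathcal Q^{-1}.$$

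The two equations in (11) thus reduce to $R=R_0+c\,(\int R^{-1})^{-1}$.

To verify this, put $R_s=\begin{pmatrix}\rho&-\tau\\-\tau&2\rho\tau\end{pmatrix}$. Then $R-R_0=(h-1)R_s$. Integrating against the Poisson kernel replaces $\zeta^{\pm1}$ by $s$, which turns $R$ into $hR_s$. So

$$\int R^{-1}=\frac{\operatorname{adj}(hR_s)}{\kappa(1-s^2)}.$$

By (7), $\det(hR_s)=(1+\kappa)(1-s^2)$. Hence $(\int R^{-1})^{-1}=(\kappa/x)R_s$, and the required equation is the third identity in (6).

The equations extend analytically to all large $|\rho|$. For our imaginary $\rho$, the behavior of (8) at infinity gives $\operatorname{Im}\mathcal Q>0$, which is the sign needed in (11). By Step 2 and (10),

$$\max_{\zeta\ne\pm1}\|Q_\zeta-\mathcal Q_\rho(\zeta)\|\to0\quad\text{in probability}.\tag{12}$$

**Step 4: bilinear forms.** Write $Q^{\bullet}$ for any one of the four blocks of $Q$ acting on $H$. By linearity and boundedness, it suffices to treat $(L^iz_a)^{\mathsf T}Q^\bullet L^jz_{a'}$. By (12),

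$$T^{-1}\operatorname{tr}(Q^\bullet L^{j-i})\to\int\zeta^{j-i}\mathcal Q^\bullet .$$

If at least one of $z_a,z_{a'}$ is Gaussian, the conditional mean given $Z$ is this normalized trace times $\mathbf 1_{a=a'}$. The conditional variance is $O(1/T)$ on $\mathcal G$.

It remains to treat $\delta_i^{\mathsf T}Q^\bullet\delta_j$. For $Z_1,Z_2\in\mathcal G$, with corresponding matrices $Q_1,Q_2$,

$$Q_1-Q_2=Q_1(I-q^{-1}Q_2)-\big(Q_2(I-q^{-1}Q_1)\big)^{\mathsf T}.$$

The operator $I-q^{-1}Q_2$ is bounded and has range in that of $B(Z_2)$, while $Q_1B(Z_1)=0$. The same holds with the indices exchanged. Lemma 4 now gives $\|Q_1-Q_2\|\le C\|Z_1-Z_2\|$.

By Lipschitz extension and Gaussian concentration, $\delta_i^{\mathsf T}Q^\bullet\delta_j$ lies within $\epsilon$ of a deterministic number, except with probability $Ce^{-T\epsilon^2/C}$. Since $LZ$ has the law of $Z$, the same number serves for all $T$ pairs $(i+t,j+t)$. Take a union bound and average over $t$. This shows that the entry is within $o_P(1)$ of $T^{-1}\operatorname{tr}(Q^\bullet L^{j-i})$.

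We have proved convergence for large imaginary $\rho$. For $\delta>0$, consider the union of the exterior of a large disc and a thin neighborhood of $[\rho_++\delta,\infty)$. On this connected domain $|s|<1$, so (8) is analytic. By (5) and (N1), $Q$ is w.h.p. analytic and locally bounded there. Vitali's theorem proves (a).

**Step 5: the edge.** Let $\rho'=\rho_++\delta$ with $\delta>0$ small, and put $\Xi=Q(\rho_N)-Q(\rho')$. For an eigenvalue $e$ of $J$,

$$\frac{\rho^2-1}{\rho+e}=\rho-e+\frac{e^2-1}{\rho+e}.$$

So (5) bounds the trace norm on $\mathcal G$:

$$\|\Xi\|_1\le CT\delta+C\sum_i\Big|\frac1{\rho_N-\rho_i^0}-\frac1{\rho'-\rho_i^0}\Big|.$$

Almost surely no $\mathfrak a_i$ equals $a$. Hence (N1) gives $\min_i|\rho_N-\rho^0_i|\ge N^{-7/10}$ w.h.p., and the terms with $i<N^{1/10}$ contribute $o(N)$. By (N2), the other terms contribute at most

$$C\sum_i\frac{\delta}{(i/N)^{2/3}\big((i/N)^{2/3}+\delta\big)}\le CN\sqrt\delta .$$

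Thus the event $\mathcal E=\{\|\Xi\|_1\le CT\sqrt\delta\}$ holds w.h.p.

Replacing $Z$ by $LZ$ preserves its law and the event $\mathcal E$, and conjugates $\Xi$ by $L$. For any fixed unit vector $w$, Parseval's identity and the bound on $\|\cdot\|_*$ give

$$\sum_{t=1}^T\mathbb E\langle L^tf_T,w\rangle^2\le C,$$

and likewise for $f_T'$. Condition on $Z$, expand $\Xi$ in singular vectors, and apply Cauchy–Schwarz:

$$\mathbb E\big[\mathbf 1_{\mathcal E}|f_T^{\mathsf T}\Xi f'_T|\big]=\frac1T\sum_{t=1}^T\mathbb E\big[\mathbf 1_{\mathcal E}|(L^tf_T)^{\mathsf T}\Xi L^tf'_T|\big]\le\frac CT\,\mathbb E\big[\mathbf 1_{\mathcal E}\|\Xi\|_1\big]\le C\sqrt\delta .$$

Apply (a) at $\rho'$ and let $\delta\downarrow0$. Since (8) is continuous at $\rho_+$, this proves (b). ∎

## 4. The signature of the limiting form

Let $\rho\in[\rho_+,1)$, so that $x\in[r_c,1)$. On $\mathcal H$ put $\mathcal A=L(1-sL)^{-1}$. Then

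$$\mathcal A\nabla=1-\tau\mathcal A,\qquad(1-s^2)\mathcal A^*\mathcal A=1+s\mathcal A+s\mathcal A^*.\tag{13}$$

For $y=(u,u')$ write $M_\rho(y)=\langle y,\mathcal Q_\rho(L)y\rangle$. Completing the square in (8) gives

$$M_\rho(y)=C_\rho\Big(\|u-\mathcal A(\rho hu'+bu)\|^2+\kappa\|u\|^2\Big),\qquad C_\rho=\frac{\theta(1-c)s}{\rho h}>0.\tag{14}$$

Let $P$ be the orthogonal projection onto the past $\mathcal P=\overline{\operatorname{span}}\{\varepsilon^{(a)}_t:t<0\}$. Taking spans of components, define

$$\mathcal W=\operatorname{span}(\eta_{-1},\dots,\eta_{1-k}),\qquad F=\mathcal W+\operatorname{span}(\eta_0),\qquad \mathcal V=\mathcal W+\operatorname{span}(\xi_0).$$

By the definition of $\xi_0$ and (4), we have $PF\subset\mathcal V\subset\mathcal P$ and $\nabla\mathcal V\subset F$. Hence $PL^{-1}\mathcal V\subset\mathcal V$. Since $PL^{-1}=PL^{-1}P$, induction gives the Markov property

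$$PL^{-i}F\subset\mathcal V\qquad(i\ge0).\tag{15}$$

Let $\Omega=P_FP|_F$, where $P_F$ is the projection onto $F$. This operator is the identity on $\mathcal W$. For $u=\alpha^{\mathsf T}(\eta_0-P_{\mathcal W}\eta_0)$,

$$\|u\|^2=\alpha^{\mathsf T}\Sigma\alpha,\qquad \|Pu\|^2=\alpha^{\mathsf T}(\Sigma-I)\alpha .$$

So the eigenvalues of $\Omega$ are $r_1,\dots,r_{m'}$, together with $1$ repeated $(k-1)m'$ times.

**Lemma 6.** *(a) On $F\oplus F$, the form $M_\rho$ has the same index and nullity as $x-\Omega$.*

*(b) For $u\in F$ put $y_u=\big(u,\frac\rho x\nabla Pu\big)\in F\oplus\nabla\mathcal V$. Then*

$$M_\rho(y_u)=\Theta\,\langle u,(x-\Omega)u\rangle,\qquad \Theta=\frac{\theta s\,(c+(1-c)x)}{\rho x}>0 .$$

*Proof.* (a) Change variables to $u''=\rho hu'+bu$. The bracket in (14) becomes

$$(1+\kappa)\|u\|^2-\|P_{\mathcal AF}u\|^2+\|P_{\mathcal AF}u-\mathcal Au''\|^2 .$$

Hence $M_\rho$ has the index and nullity of $1+\kappa-P_FP_{\mathcal AF}|_F$. We claim that

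$$P_FP_{\mathcal AF}|_F=\varphi(\Omega),\qquad\varphi(r)=\frac{(1+s)r^2}{\tau+2sr}.\tag{16}$$

This proves (a), because $\varphi$ is strictly increasing on $[0,1]$ and $\varphi(x)=xh=1+\kappa$ by (6).

To prove (16), let $\Omega u=ru$ and $v=Pu$, so that $ru-v\perp F$. For $v'\in\mathcal V$ we have $\nabla v'\in F$, and therefore

$$\langle L(ru-v),v'\rangle=\langle ru-v,v'\rangle=(r-1)\langle v,v'\rangle .$$

Thus $g=L(ru-v)+(1-r)v$ lies in $\mathcal P$ and is orthogonal to $\mathcal V$. By (15), $P_F(1-sL)^{-1}g=0$.

Put $w=ru-(\tau+sr)v$. Then $(1-sL)^{-1}g=\mathcal Aw+(1-r)v$, so

$$P_F\mathcal Aw=-r(1-r)u,\qquad P_Fw=sr(1-r)u .$$

Also $P_F\mathcal A^*v=P_F\mathcal A^*u$, because $\mathcal AF\subset\mathcal P$. Now consider

$$z=(\tau+sr)v+\tau\mathcal Aw=\mathcal A\big((\tau+sr)\nabla v+\tau ru\big)\in\mathcal AF .$$

The identities just obtained give $P_Fz=r^2u$. Together with (13), they also give

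$$P_F\mathcal A^*z=(\tau+sr)P_F\mathcal A^*u+\frac{P_F(w+s\mathcal Aw+s\mathcal A^*w)}{1+s}=\frac{\tau+2sr}{1+s}\,P_F\mathcal A^*u .$$

This says that $P_{\mathcal AF}u=(1+s)z/(\tau+2sr)$. Applying $P_F$ proves (16).

(b) Put $v=Pu$ and $a=\lambda h/x$. By (6), $a=1+s-sh$. By (13), the vector inside the norm in (14) is $u-av-\mathcal Aw$, where now $w=\tau(hu-av)$. Its squared norm is

$$\|u-av\|^2+\frac{\|w\|^2}{1-s^2}+2\Big\langle\frac{sw}{1-s^2}-u+av,\ \mathcal Aw\Big\rangle .$$

The first argument of the inner product equals $-a(u-v)/(1+s)$. It is orthogonal to $\mathcal Aw\in\mathcal P$, so the last term vanishes. Using $u-v\perp v$, we obtain

$$\frac{M_\rho(y_u)}{C_\rho}=\Big(1+\kappa+\frac{hb}{1+s}\Big)\|u-v\|^2+\big((h-1)^2+\kappa\big)\|v\|^2 .$$

By (6), the two coefficients are

$$1+\kappa+\frac{hb}{1+s}=\frac{x\Theta}{C_\rho},\qquad (h-1)^2+\kappa=\frac{(x-1)\Theta}{C_\rho}.\tag{17}$$

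Hence $M_\rho(y_u)=\Theta(x\|u\|^2-\|v\|^2)$. ∎

Let $\mathcal N_\rho$ be the space of vectors $y_u$ with $u$ in the span of the eigenvectors of $\Omega$ whose eigenvalues exceed $x$. By Lemma 6, it is a negative definite subspace of maximal dimension for $M_\rho$ on $F\oplus F$, and

$$\dim\mathcal N_\rho=(k-1)m'+\#\{r_j>x\}.$$

## 5. Proof of Theorem 1

Define a linear map $\iota:F\to H$ by $\iota(\eta_{-j}^{(a)})=L^jd_a$ for $a\le m+1$. In case (J), also set $\iota(\eta^{(m+2)}_{-j})=\delta_j$. By Lemma 3, $\iota u$ is a sample of $u$.

Both $U$ and $U'$ lie between $U_0$ and $U_0+\iota F$. So the last term of (3) is the index of the form

$$M_{T,\rho}(y)=(\iota y)^{\mathsf T}Q(\rho)\,\iota y$$

on the random subspace $\mathcal F_T=\iota^{-1}U\oplus\iota^{-1}U'$ of $F\oplus F$.

We claim that

$$\operatorname{dist}(y_u,\mathcal F_T)\to0\ \text{ in probability, for every }u\in\operatorname{range}\Omega .\tag{18}$$

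For (BG) this is trivial, because $\mathcal F_T=F\oplus F$.

For (J), $u$ is orthogonal to $\varepsilon_0^{(m+2)}\in\ker\Omega$. It therefore has no component along that basis vector, and $\iota u\in U$. The second component of $y_u$ lies in $\nabla\mathcal V=\nabla\mathcal W+\operatorname{span}(\Pi\eta_0)$. Now $\iota^{-1}U'$ contains $\nabla\mathcal W$. It also contains the components of $\Pi\eta_0-T^{-1/2}\Pi S\,\varepsilon_0^{(m+2)}$, with $\Pi$ taken at finite $N$. By Lemma 3, these converge to the components of the limiting $\Pi\eta_0$. This proves (18).

Now take either a fixed $\rho\in(\rho_+,1)$, or $\rho=\rho_N$ as in Proposition 5(b). In the second case, evaluate the limiting objects at $\rho_+$, where $x=r_c$. Suppose that $x\notin\{r_j\}$.

By Proposition 5, $M_{T,\rho}$ converges on $F\oplus F$ to the limiting form, which is nondegenerate by Lemma 6. This has three consequences w.h.p.

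- The form $M_{T,\rho}$ is nondegenerate. Hence $\iota$ is injective modulo $U_0$, and $\dim W=(k-1)(n+m')$.
- Its index on $\mathcal F_T$ is at most its index on $F\oplus F$, which is $\dim\mathcal N_\rho$.
- Its index on $\mathcal F_T$ is at least $\dim\mathcal N_\rho$, by (18).

Substituting into (3), we obtain w.h.p.

$$\#\{\lambda_i>\rho^2\}=\#\{\lambda_i^0>\rho^2\}+\#\{r_j>x\}.\tag{19}$$

For fixed $\rho>\rho_+$, the first term on the right vanishes w.h.p. by (N1). Since $\gamma$ is increasing, (19) gives $\lambda_j\to\gamma(r_j)$ when $r_j>r_c$, and $\lambda_j\le\lambda_++o_P(1)$ otherwise. The inclusions $U_0\subset U,U'$ give $\lambda_j\ge\lambda^0_{j+(k-1)m'}$, and the right side tends to $\lambda_+$. This proves (i).

Under the hypothesis of (ii), apply (19) at $\rho_N$. For every fixed $i$ and $a$, the events

$$\{\lambda_{\ell+i}>\lambda_++\sigma aN^{-2/3}\}\quad\text{and}\quad\{\lambda_i^0>\lambda_++\sigma aN^{-2/3}\}$$

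differ by an event of vanishing probability. Apply this to finitely many pairs $(i,a)$ and use (N1). This proves (ii). ∎

## 6. Proof of Theorem 2

Take $x=r_j$ and $\rho^2=\gamma(x)$. By Theorem 1, $\hat\rho=\sqrt{\lambda_j}\to\rho$. Let $u$ be the unit eigenvector of $\Omega$ for $x$, and let $v=Pu$. Then $\|v\|^2=x$ and $v\perp\mathcal W$.

With $\alpha_j$ suitably normalized, $v$ equals $\alpha_j^{\mathsf T}\xi_0$ modulo $\mathcal W$. By Lemma 3, $v$ has a sample $v_T$ that equals the centered path of $T^{-1/2}\beta_j^{\mathsf T}X_{t-1}$ modulo $W$.

**The kernel vector.** Let $\hat u,\hat v\perp W$ be the $j$th sample canonical variates, with equal norms and positive inner product. The vector $\omega=(\hat u,\nabla\hat v)$ is in the kernel of $q(\hat\rho)$ restricted to $U\oplus U'$. Write $\omega=\iota y_T$ modulo $U_0\oplus U_0$, with $y_T\in\mathcal F_T$. Then $q\omega=Q\iota y_T$, and $y_T$ is a nonzero kernel vector of $M_{T,\hat\rho}$ on $\mathcal F_T$. Scale so that $\|y_T\|=\|y_u\|$.

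By Proposition 5(a) and (18), any limit point $y$ of $y_T$ satisfies $M_\rho(y)=0$ and is $M_\rho$-orthogonal to $\mathcal N_\rho$. The form is positive semidefinite on that orthogonal complement, so $y$ lies in its kernel on $F\oplus F$. By Lemma 6(b), the same argument applies to $y_u$. The kernel is one-dimensional by Lemma 6(a). After a choice of sign, $y_T\to y_u$ in probability.

**The norm of $\hat v$.** Differentiating the definition of $Q$ in $\rho$ gives $Q'=Qq^{-1}q'q^{-1}Q$. Hence

$$2\|\hat v\|^2=\omega^{\mathsf T}q'\omega=(\iota y_T)^{\mathsf T}Q'(\hat\rho)\,\iota y_T\to(\partial_\rho M_\rho)(y_u).$$

Since $y_u$ is a kernel vector, its own dependence on $\rho$ does not affect this derivative. Lemma 6(b) shows that the limit is $\Theta\,dx/d\rho$. Thus

$$\|\hat v\|^2\to\Theta\rho/\gamma'(x).\tag{20}$$

**The overlap.** By (2),

$$(\hat\rho^2-1)\hat v=(Q\iota y_T)_1+\hat\rho\,\nabla^{\mathsf T}(Q\iota y_T)_2 .$$

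Hence $(\lambda-1)\langle v_T,\hat v\rangle$ converges to the $M_\rho$-pairing of $(v,\rho\nabla v)$ with $y_u$. The part $(0,\rho\nabla v)\in F\oplus F$ contributes zero. Put $e=u-P_{\mathcal AF}u$, which is the vector inside the norm in (14) at the kernel vector $y_u$. The limit is then

$$C_\rho\big(\langle v-b\mathcal Av,e\rangle+\kappa x\big).$$

Now $e$ is orthogonal to $\mathcal A\nabla v=v-\tau\mathcal Av$. Also $\langle v,e\rangle=x-\varphi(x)=x(1-h)$, by (16). So the limit is $C_\rho x((1-h)^2+\kappa)$, which equals $\Theta x(x-1)$ by (17). Since $\lambda-1=s(x-1)$,

$$\langle v_T,\hat v\rangle\to\Theta x/s.\tag{21}$$

**The norm of the true residual.** By (5), the upper left block of $Q(\rho')/\rho'$ is $P_{H\ominus U_0}+O(\rho'^{-2})$ as $\rho'\to\infty$, uniformly in $N$. By Proposition 5(a) and the limit of (8) at infinity, bilinear forms of $P_{H\ominus U_0}$ in samples converge to $1-kc_0$ times the inner product in $\mathcal H$.

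Apply this with $k-1$ in place of $k$ and $LZ$ in place of $Z$. Projecting off $W_0=\operatorname{range}[LZ,\dots,L^{k-1}Z]$ therefore multiplies limiting inner products by $\theta$. For $k=1$ this is the law of large numbers. Since $W=W_0+\iota\mathcal W$ and $v\perp\mathcal W$,

$$\|P_{H\ominus W}v_T\|^2\to\theta x.\tag{22}$$

As $\hat v\perp W$, equations (20)–(22) show that the squared correlation converges to

$$\frac{\Theta x\,\gamma'(x)}{\theta s^2\rho}=\frac{D\,\gamma'(x)}{xs}=1-\frac{c(1-x)(c+(1-c)x)}{x\,((1-c)x-c)} .$$

This proves Theorem 2. ∎

## References

1. Z. Bao, J. Hu, G. Pan, W. Zhou, *Canonical correlation coefficients of high-dimensional normal vectors: finite rank case*, arXiv:1407.7194. See also Ann. Statist. 47 (2019), 612–640.
2. F. Benaych-Georges, R. R. Nadakuditi, *The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices*, Adv. Math. 227 (2011).
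3. F. Benaych-Georges, A. Guionnet, M. Maïda, *Fluctuations of the extreme eigenvalues of finite rank deformations of random matrices*, Electron. J. Probab. 16 (2011).
4. A. Bykhovskaya, V. Gorin, *Cointegration in large VARs*, Ann. Statist. 50 (2022), 1593–1617.
5. A. Bykhovskaya, V. Gorin, *Asymptotics of cointegration tests for high-dimensional VAR(k)*, arXiv:2202.07150.
6. A. Bykhovskaya, V. Gorin, *High-dimensional canonical correlation analysis*, arXiv:2306.16393.
7. J. W. Helton, R. Rashidi Far, R. Speicher, *Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints*, Int. Math. Res. Not. (2007).
8. S. Johansen, *Estimation and hypothesis testing of cointegration vectors in Gaussian vector autoregressive models*, Econometrica 59 (1991).
9. A. Onatski, C. Wang, *Alternative asymptotics for cointegration tests in large VARs*, Econometrica 86 (2018), 1465–1478.
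10. A. Onatski, C. Wang, *Extreme canonical correlations and high-dimensional cointegration analysis*, J. Econometrics 212 (2019).
11. F. Yang, *Sample canonical correlation coefficients of high-dimensional random vectors: local law and Tracy–Widom limit*, Random Matrices Theory Appl. 11 (2022); arXiv:2002.09643.
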